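\documentclass[11pt]{article}

\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{amsthm}

\numberwithin{equation}{section}

\newtheorem{THM}{Theorem}[section]
\newtheorem{LEM}[THM]{Lemma}
\newtheorem{PROP}[THM]{Proposition}
\newtheorem{COR}[THM]{Corollary}

\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\renewcommand{\phi}{\varphi}
\newcommand{\0}{\varnothing}
\newcommand{\AAA}{\mathbb{A}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\calM}{\mathcal{M}}
\newcommand{\calP}{\mathcal{P}}
\newcommand{\calS}{\mathcal{S}}
\newcommand{\calY}{\mathcal{Y}}
\newcommand{\Ob}{\mathrm{Ob}}
\newcommand{\op}{\mathit{op}}
\newcommand{\germ}[2]{#1\langle #2\rangle}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\otp}{otp}
\DeclareMathOperator{\cf}{cf}

\title{The Kechris-Pestov-Todor\v cevi\'c correspondence\\without finiteness assumptions}
\author{Claude}
\date{Autonomous unpublished manuscript}

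\begin{document}
\maketitle

\begin{abstract}
  Ma\v sulovi\'c's categorical version of the Kechris-Pestov-Todor\v cevi\'c correspondence assumes that there are
  finitely many morphisms between any two small objects. Later versions avoid this assumption by weakening the
  Ramsey property. We keep the Ramsey property and consider the following statement: a category of monomorphisms
  with a homogeneous limit is Ramsey if and only if the automorphism group of the limit is extremely amenable
  and the hom-sets are finite. We prove it in ZFC under the remaining assumptions of Ma\v sulovi\'c's theorem,
  and we prove it in full generality in the constructible universe. If there is a strongly compact cardinal,
  we show that it fails, even for the age of an ultrahomogeneous structure. The general statement is therefore
  independent of ZFC, relative to the consistency of a strongly compact cardinal. The same holds for its dual.

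  \bigskip

  \noindent \textbf{AMS Subj.\ Classification (2020):} 05C55, 18A05, 03E02, 03E35, 37B05
\end{abstract}

\section{Introduction}

Kechris, Pestov and Todor\v cevi\'c proved in \cite{KPT} that the automorphism group of a countable, locally finite,
ultrahomogeneous structure is extremely amenable exactly when its age has the Ramsey property for embeddings.
This result, the KPT-correspondence, has been extended to uncountable structures \cite{bartosova,krupinski-pillay}.
Ma\v sulovi\'c \cite[Theorem 4.5]{masul-kpt} proved it for a homogeneous object $F$ of an abstract category,
and thereby obtained its dual. In his theorem the age is replaced by a category $\AAA$ of small objects subject to
several finiteness conditions. The central one, called (C3), says that the hom-sets of $\AAA$ are finite.

Subsequent work has treated (C3) in two ways. Ma\v sulovi\'c and Zucker \cite{masul-zucker} and Hadek \cite{hadek}
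keep it, and study Ramsey expansions without an ambient homogeneous object. Barto\v s, Bice, Dasilva Barbosa and
Kubi\'s \cite{BBDK} drop it, and prove the correspondence for weak Fra\"\i ss\'e categories.
Meir and Papadopoulos \cite{meir-pap} do the same for arbitrary ultrahomogeneous structures.
However, both of the latter papers change the Ramsey property: only a prescribed \emph{finite} subset of
$\hom(A,B)$ has to become monochromatic.

In this paper we determine what happens to the Ramsey property itself when the finiteness conditions are removed.
The statement one would like to have is
\begin{equation}\label{eq.main}
  \AAA \text{ is Ramsey} \iff \Aut(F) \text{ is extremely amenable and (C3) holds.}
\end{equation}
The difficulty is to derive (C3) from the Ramsey property. For countable hom-sets this is an easy diagonalization.
In general the witnesses to the Ramsey property may be so large that there are too many copies of $B$ to diagonalize against.
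We prove the following (Theorems~\ref{thm.main} and~\ref{thm.example}); morphisms are mono throughout.
\begin{itemize}
\item
  Under the other assumptions of Ma\v sulovi\'c's theorem, \eqref{eq.main} is a theorem of ZFC.
\item
  If $V = L$, then \eqref{eq.main} holds with no finiteness or cardinality assumption on $\AAA$.
  In fact, in any category of monomorphisms, $\hom(A,B)$ is then finite as soon as $A$ and $B$ have finite Ramsey degrees.
  It is enough to assume that GCH holds and no cardinal is Mahlo in~$L$.
\item
  If there is a strongly compact cardinal, then \eqref{eq.main} fails. There is an ultrahomogeneous structure
  whose age has the Ramsey property although one of its members has infinitely many embeddings into another.
\end{itemize}
Thus, if a strongly compact cardinal is consistent, ZFC neither proves nor refutes the general form of \eqref{eq.main}.

We borrow several ideas from infinite combinatorics. The prototype of our finiteness results is the failure
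of partition relations with infinite exponent \cite{erdos-rado}. The results in ZFC are related to Miller's theorem on
almost disjoint families \cite{miller} and to Shelah's singular compactness \cite{shelah}, and our two types of
obstructions are modeled on those for the coloring number of a graph \cite{BCKR}. Square sequences and GCH were
used to split families of infinite sets in \cite{HJS}. Our use of Silver machines adapts Silver's proof of the
square principle \cite[Chapter IX]{devlin}.

Section~\ref{sec.prelim} collects the definitions. In Section~\ref{sec.obstr} we show that if $A$ has finite Ramsey degree
and $\hom(A,B)$ is infinite, then a certain configuration of ultrafilters has to appear. This already gives the results in ZFC.
In Section~\ref{sec.finite} we color such configurations, using the constructible universe, and conclude that $B$ cannot have finite Ramsey degree.
In Section~\ref{sec.RPEA} we deduce \eqref{eq.main} and its dual. The counterexample is built in Section~\ref{sec.example},
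which depends on the earlier sections only through Proposition~\ref{prop.finitary}.

\section{Preliminaries}
\label{sec.prelim}

We work in ZFC. Categories are locally small, and composition is written as a dot.
For a nonempty full subcategory $\AAA$ of a category $\CC$, the conditions of \cite{masul-kpt} are:
\begin{description}
\item[(C1)] every morphism of $\CC$ is mono;
\item[(C2)] the objects of $\AAA$ form a set;
\item[(C3)] every hom-set of $\AAA$ is finite;
\item[(C4)] every object of $\CC$ receives a morphism from an object of $\AAA$;
\item[(C5)] every object of $\AAA$ receives morphisms from only finitely many objects of $\AAA$.
\end{description}

An object $F$ of $\CC$ is \emph{universal} for $\AAA$ if $\hom(A,F) \ne \0$ for all $A \in \Ob(\AAA)$.
It is \emph{homogeneous} for $\AAA$ if $\Aut(F)$ acts transitively on each of these sets.
It is \emph{weakly locally finite} for $\AAA$ if any two morphisms $e, f$ from objects of $\AAA$ to $F$ factor through a
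common $r : D \to F$ with $D \in \Ob(\AAA)$. It is \emph{locally finite} for $\AAA$ if, moreover, $r$ can be chosen so that it
factors through every morphism of $\CC$ through which both $e$ and $f$ factor. By induction, both properties extend from two
morphisms to finitely many. Neither of them bounds the size of anything.

If $F$ is universal and weakly locally finite, the stabilizers of the morphisms $e : A \to F$, $A \in \Ob(\AAA)$, form a base
at the identity for a group topology on $\Aut(F)$. We always use this topology. The automorphisms of $F$ are
\emph{finitely separated} if it is Hausdorff. A topological group is \emph{extremely amenable} if each of its continuous
actions on a nonempty compact Hausdorff space has a fixed point.

For objects $A, B, C$ of $\AAA$ we write $C \longrightarrow (B)^A_{k,t}$ if for each $\chi : \hom(A,C) \to k$ some
$w \in \hom(B,C)$ satisfies $|\chi(w \cdot \hom(A,B))| \le t$. The \emph{Ramsey degree} $t(A)$ is the least positive integer $t$ such that for
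all $B$ and all finite $k$ there is such a $C$ in $\AAA$; it is $\infty$ if there is no such $t$.
The category $\AAA$ has the \emph{Ramsey property} if all its Ramsey degrees are~$1$.
It has the \emph{finitary Ramsey property} if for all $A, B$, all finite $\Phi \subseteq \hom(A,B)$ and all finite $k$, there is a $C$ such that
each $\chi : \hom(A,C) \to k$ is constant on $w \cdot \Phi$ for some $w \in \hom(B,C)$. Under (C3) the two properties coincide.
The words \emph{dual} and \emph{projectively} indicate that a notion is interpreted in the opposite category.

Our references for set theory are \cite{devlin,jech}. Section~\ref{sec.finite} uses the hypothesis
\begin{equation*}\tag{$\star$}
  \begin{array}{c}
  \text{GCH holds, $0^\#$ does not exist, and}\\
  \text{$\square_\kappa$ holds for every regular uncountable $\kappa$.}
  \end{array}
\end{equation*}
It is true in $L$. It also follows from GCH if no cardinal is Mahlo in $L$. Indeed, if $0^\#$ exists then every uncountable cardinal
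is Mahlo in $L$, and by a theorem of Jensen the failure of $\square_\kappa$ makes $\kappa^+$ Mahlo in $L$.
We shall need Jensen's covering theorem: if $0^\#$ does not exist, every uncountable set of ordinals is contained in a
constructible set of the same cardinality.

A nonprincipal ultrafilter $u$ on $\omega$ is a \emph{weak P-point} if, given countably many other nonprincipal ultrafilters on $\omega$,
some member of $u$ belongs to none of them. Kunen \cite{kunen} proved in ZFC that there are $2^{2^{\aleph_0}}$ weak P-points.
In particular, there are infinitely many pairwise nonisomorphic ones.

\section{Ramsey degrees and obstructions}
\label{sec.obstr}

In this section $\AAA$ is a category whose morphisms are mono. We begin with what diagonalization gives.
Recall Bernstein's lemma: if $\nu$ is infinite and $k$ is finite, then any family of at most $\nu$ sets of size $\nu$ admits a
$k$-coloring of its union in which every set of the family receives all the colors.

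\begin{LEM}\label{lem.bernstein}
  Let $t = t(A)$ be finite.

  $(a)$ If $\hom(A,B)$ is infinite, then $|\hom(B,C)| > |\hom(A,B)|$ for some~$C$.

  $(b)$ The monoid $\hom(A,A)$ is a finite group.
\end{LEM}
\begin{proof}
  $(a)$ Take $C \longrightarrow (B)^A_{t+1,t}$. If the inequality fails, Bernstein's lemma applied to the sets
  $w \cdot \hom(A,B)$, $w \in \hom(B,C)$, contradicts the choice of~$C$.

  $(b)$ Suppose that $M = \hom(A,A)$ is infinite and take $C \longrightarrow (A)^A_{t+1,t}$.
  Choose a maximal family of pairwise disjoint sets of the form $w_i \cdot M$, $w_i \in \hom(A,C)$.
  By Bernstein's lemma, color each of them so that every $w_i \cdot m \cdot M$, $m \in M$, receives all $t+1$ colors.
  Color the rest of $\hom(A,C)$ arbitrarily. Every $w \cdot M$ meets some $w_i \cdot M$, and hence contains some
  $w_i \cdot m \cdot M$. This is a contradiction. Finally, a finite left cancellative monoid is a group.
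\end{proof}

A \emph{germ} on a set $X$ is a nonprincipal ultrafilter on $X$ which contains a countable set.
If $Y \subseteq X$, we identify the germs on $Y$ with the germs on $X$ that contain $Y$.
If $g$ is an injection whose domain belongs to a germ $p$, then $g(p) = \{Y : g^{-1}[Y] \in p\}$ is a germ.
Distinct germs have distinct images, and $g(p)$ depends only on the restriction of $g$ to any member of $p$.
For a germ $p$ on an ordinal, let $s(p)$ be the least ordinal that belongs to $p$. This is a limit ordinal of countable cofinality.

Let $\kappa$ be a regular uncountable cardinal and let $S \subseteq \kappa$ be stationary.
A family $(p_\delta)_{\delta \in S}$ of pairwise distinct germs on $\kappa$ is an \emph{obstruction} if one of the following holds:
\begin{description}
\item[(I)] $\kappa = \nu^+$, $S \subseteq \kappa \setminus \nu$, and $\nu \in p_\delta$ for all $\delta \in S$;
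\item[(II)] $s(p_\delta) = \delta$ for all $\delta \in S$.
\end{description}
Its \emph{base} is $\nu$ in case (I) and $\kappa$ in case (II). In both cases $\delta \in p_\delta$.
A set $E$ of germs on $X$ \emph{contains} this obstruction if there is an injection $h$ of the base into $X$ with
$h(p_\delta) \in E$ for all $\delta \in S$.

\begin{LEM}\label{lem.partition}
  Let $E$ be a set of germs on $X$ which contains no obstruction. Then $X$ can be partitioned into countable blocks so that
  every $p \in E$ contains a block, and every block belongs to only countably many members of~$E$.
\end{LEM}
\begin{proof}
  For $Y \subseteq X$ let $E(Y) = \{p \in E : Y \in p\}$. There is no obstruction of type (I), so $|E(Y)| \le |Y|$.
  This gives the last clause. We show by induction on $\tau = |Y|$ that $Y$ has a partition into countable blocks such that
  every $p \in E(Y)$ contains a block. This is trivial for countable $Y$, so let $\tau$ be uncountable and let $\sigma = \cf(\tau)$.

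  It suffices to find a continuous increasing chain $(Y_j)_{j \le \sigma}$ with $Y_0 = \0$, $Y_\sigma = Y$ and $|Y_j| < \tau$ for $j < \sigma$,
  such that for each $p \in E(Y)$ the least $j$ with $Y_j \in p$ is a successor. For then $p$ contains one of the differences
  $Y_{i+1} \setminus Y_i$, and the induction hypothesis applies to them.

  If $\tau$ is regular, identify $Y$ with $\tau$. There is no obstruction of type (II), so $\{s(p) : p \in E(Y)\}$ is a nonstationary
  subset of $\tau$. Let $(Y_j)_{j<\tau}$ enumerate a club which contains $0$ and avoids this set.

  If $\tau$ is singular, fix a continuous increasing sequence of cardinals $(\tau_i)_{i \le \sigma}$ with $\tau_0 > \sigma$ and $\tau_\sigma = \tau$.
  For each $p \in E(Y)$ fix a countable $c(p) \in p$ contained in $Y$. We define sets $Z^\xi_i \subseteq Y$ of size $\tau_i$,
  for $i < \sigma$ and $\xi < \omega_1$, increasing in both indices. Start with any such chain $(Z^0_i)_{i<\sigma}$ whose union is $Y$, and take
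  unions at limit $\xi$. Given stage $\xi$, list $E(\bigcup_{i<j} Z^\xi_i)$ in order type at most $\tau_j$, for each limit $j \le \sigma$.
  Obtain $Z^{\xi+1}_i$ by adding to $Z^\xi_i$ the sets $c(p)$ for all $p$ that occur before position $\tau_i$ in one of these lists. Finally put
  $$
    Y_j = \bigcup_{i<j} \bigcup_{\xi<\omega_1} Z^\xi_i.
  $$
  Suppose that $j$ is a limit and $Y_j \in p$. The countable set $c(p) \cap Y_j$ lies in $\bigcup_{i<j} Z^\xi_i$ for some $\xi$.
  So $p$ is listed at stage $\xi$ before position $\tau_i$ for some $i < j$, and $Y_{i+1} \in p$.
\end{proof}

Suppose that $\hom(A,B)$ is infinite, and fix distinct $f_0, f_1, \ldots \in \hom(A,B)$. For $w \in \hom(B,C)$ and a nonprincipal
ultrafilter $u$ on $\omega$, let $\germ wu$ be the image of $u$ under the injection $n \mapsto w \cdot f_n$.
This is a germ on $\hom(A,C)$, and it contains the set $w \cdot \hom(A,B)$.

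\begin{LEM}\label{lem.obstruction}
  If $t(A)$ is finite and $\hom(A,B)$ is infinite, there are $C$ and $u$ such that
  $\{\germ wu : w \in \hom(B,C)\}$ contains an obstruction.
\end{LEM}
\begin{proof}
  Let $t = t(A)$, take $C \longrightarrow (B)^A_{t+1,t}$, and choose pairwise nonisomorphic weak P-points $u_0, \ldots, u_t$.
  The sets $E_j = \{\germ w{u_j} : w \in \hom(B,C)\}$ are pairwise disjoint. Suppose that none of them contains an obstruction.
  Then neither does their union $E$, since a stationary set is not a finite union of nonstationary sets.

  Partition $\hom(A,C)$ by Lemma~\ref{lem.partition}. Fix a block, and let $p_0, p_1, \ldots$ be the distinct members of $E$ that contain it.
  Each $p_n$ is a copy of a weak P-point, so some subset $Y_n$ of the block belongs to $p_n$ and to no other $p_m$.
  Then $Y_n \setminus \bigcup_{m<n} Y_m \in p_n$. Doing this in every block, we get pairwise disjoint sets $Y_p \in p$, $p \in E$.
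  Give $Y_p$ the color $j$ if $p \in E_j$, and color the remaining morphisms arbitrarily.
  Every set $w \cdot \hom(A,B)$ belongs to each of $\germ w{u_0}, \ldots, \germ w{u_t}$, so it receives all $t+1$ colors.
  This contradicts the choice of~$C$.
\end{proof}

\begin{THM}\label{thm.zfc}
  Let $\AAA$ be a full subcategory of $\CC$ such that (C1) holds and all Ramsey degrees in $\AAA$ are finite.
  Then (C3) holds in each of the following cases:

  $(a)$ (C5) holds, and some $F \in \Ob(\CC)$ is universal and locally finite for $\AAA$;

  $(b)$ for some $n < \omega$, all hom-sets of $\AAA$ have size at most $\aleph_n$.
\end{THM}
\begin{proof}
  In case $(b)$, if there were an infinite hom-set there would be one of largest size, contrary to Lemma~\ref{lem.bernstein}~$(a)$.

  In case $(a)$, write ${\downarrow}B$ for the finite set of objects of $\AAA$ that have a morphism to $B$. Suppose that $\hom(A,B)$ is infinite,
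  and for this $A$ choose $B$ with ${\downarrow}B$ as small as possible. If $d : D \to B$ is in $\AAA$ and $\hom(A,D)$ is infinite, then
  ${\downarrow}D = {\downarrow}B$, so there is a $d' : B \to D$. By Lemma~\ref{lem.bernstein}~$(b)$ both $d \cdot d'$ and $d' \cdot d$ are invertible.
  Hence $d$ is an isomorphism.

  Let $\ell$ be a positive integer larger than the size of every finite set $\hom(A,D)$ with $D \in {\downarrow}B$.
  Suppose that $\ell$ distinct morphisms $A \to F$ all factor through both $w : B \to F$ and $w' : B \to F$.
  By local finiteness they factor through some $r : D \to F$ with $D \in \Ob(\AAA)$ and $r = w \cdot d = w' \cdot d'$.
  Then $|\hom(A,D)| \ge \ell$, so $\hom(A,D)$ is infinite and $d, d'$ are isomorphisms. Thus $w' \in w \cdot \Aut(B)$, and $\Aut(B)$ is finite.
  Since $F$ is universal, it follows that for every $C \in \Ob(\AAA)$, any $\ell$ distinct morphisms $A \to C$ factor simultaneously through
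  only finitely many morphisms $B \to C$.

  Lemma~\ref{lem.obstruction} gives $C$, $u$, an obstruction $(p_\delta)_{\delta \in S}$ and an injection $h$ with
  $h(p_\delta) = \germ{w_\delta}u$, where the $w_\delta \in \hom(B,C)$ are necessarily distinct.
  The set $\delta \cap h^{-1}[w_\delta \cdot \hom(A,B)]$ belongs to $p_\delta$, so it has an $\ell$-element subset.
  By Fodor's lemma one such subset serves for stationarily many $\delta$. This contradicts the previous paragraph.
\end{proof}

\section{Ramsey degrees and finite hom-sets}
\label{sec.finite}

\noindent
\textbf{Standing assumption.} Throughout this section $(\star)$ holds, $\kappa$ is a regular uncountable cardinal, and $\lambda \ge \kappa$ is an ordinal.

\bigskip

Our aim is to color the germs on $\lambda$ so that no copy of a given obstruction is monochromatic.
For $\lambda = \kappa$ this is easy. For larger $\lambda$ we shall push every germ down to $\kappa$ by an injection that depends on the germ,
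in such a way that along any obstruction these injections agree stationarily often.

We use a \emph{Silver machine} for $L$ \cite[Chapter IX, Section 1]{devlin}. This is a structure $\calM$ on the class of ordinals,
consisting of their order and countably many partial functions of finite arity. In its restriction $\calM_\beta$ to an ordinal $\beta$,
a function is defined when its arguments and its value are below $\beta$. For $X \subseteq \beta$, let $M_\beta[X]$ be the closure of $X$ in $\calM_\beta$.
The machine has the following properties.
\begin{description}
\item[(M1)]
  If $H \subseteq \beta$ is closed in $\calM_\beta$, then the order isomorphism $\pi : \bar\beta \to H$ from an ordinal $\bar\beta$ is an isomorphism of
  $\calM_{\bar\beta}$ onto the restriction of $\calM_\beta$ to~$H$.
\item[(M2)]
  For each $\beta$ there is a finite $z \subseteq \beta$ such that
  $M_{\beta+1}[X] \subseteq M_\beta[(X \cap \beta) \cup z] \cup \{\beta\}$ for all $X \subseteq \beta + 1$.
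\item[(M3)]
  If $W \in L$ is a set of ordinals of order type $\alpha$, then $W \subseteq M_\beta[\alpha \cup r]$ for some $\beta \ge \alpha$ and some finite $r \subseteq \beta$.
\end{description}
The first two are the Condensation and Finiteness Principles. The third follows from the Skolem Property, by which an ordinal definable in $L_\gamma$
from ordinal parameters lies in the closure of $\gamma$ and these parameters. One applies it to the $\xi$th element of $W$, for each $\xi < \alpha$.

These properties pass from $L$ to $V$. For (M2) it is enough to consider finite $X$. If (M1) failed in $V$, we could close a finite witness of the failure
under the functions on both sides. This would give countable closed subsets of $\calM_{\bar\beta}$ and $\calM_\beta$ whose order isomorphism is not an
isomorphism of structures. The tree of finite approximations to such an order isomorphism lies in $L$. Since well-foundedness is absolute, there would be
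such a pair of sets in $L$, contradicting (M1) in~$L$.

A \emph{code} is a term built from the function symbols of $\calM$, ordinal constants, and variables $v_0, v_1, \ldots$\,.
For a finite $r \subseteq \beta$, its \emph{value in $(\beta,r)$} is computed in $\calM_\beta$, with $v_n$ standing for the $n$th element of $r$.
The value may be undefined. Order the codes by the least ordinal above all their constants, then by length, then lexicographically,
and number them by ordinals in this order. Let $K$ be the class of those $\alpha$ for which the codes with all constants below $\alpha$
are exactly the codes numbered below $\alpha$. This is the class of fixed points of a normal function that preserves infinite cardinalities.
Hence $K$ is closed, it contains every uncountable cardinal, and consecutive uncountable members of $K$ have the same cardinality.

For $\xi < \beta$ let $\iota_{\beta,r}(\xi)$ be the least number of a code whose value in $(\beta,r)$ is $\xi$. The map $\iota_{\beta,r}$ is injective, and
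for $\alpha \in K$ with $\alpha \le \beta$ we have
\begin{equation}\label{eq.codes}
  \xi \in M_\beta[\alpha \cup r] \iff \iota_{\beta,r}(\xi) < \alpha.
\end{equation}

Let $s$ be a limit ordinal and $\beta \ge s$. A set $Y \subseteq s$ is \emph{$(s,\beta)$-small} if $Y \subseteq M_\beta[\alpha \cup r]$ for some
$\alpha < s$ and some finite $r \subseteq \beta$. By the covering theorem and (M3), if $s > \kappa^+$ then every $Y \subseteq s$ of size at most
$\kappa$ is $(s,\beta)$-small for some~$\beta$.

\begin{LEM}\label{lem.least}
  Let $\calY$ be a family of subsets of a limit ordinal $s$, and let $\beta \ge s$ be least such that some member of $\calY$ is $(s,\beta)$-small.
  Then $\beta$ is a limit ordinal, and $M_\beta[s \cup r] = \beta$ for some finite $r \subseteq \beta$.
  For any such $r$, every $(s,\beta)$-small set is contained in $M_\beta[\alpha \cup r]$ for some $\alpha < s$.
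\end{LEM}
\begin{proof}
  Take $Y \in \calY$ with $Y \subseteq M_\beta[\alpha \cup r']$, $\alpha < s$. If $\beta = \beta' + 1$, then $\beta' \ge s$, and $Y$ is $(s,\beta')$-small by (M2).
  So $\beta$ is a limit. Let $\pi : \bar\beta \to M_\beta[s \cup r']$ be the order isomorphism and put $r = \pi^{-1}[r']$.
  As $\pi$ is the identity on $s$, (M1) shows that $Y$ is $(s,\bar\beta)$-small and that $M_{\bar\beta}[s \cup r] = \bar\beta$.
  By minimality $\bar\beta = \beta$. The last assertion holds because any finite subset of $\beta$ is generated by $r$ and finitely many ordinals below~$s$.
\end{proof}

Well-order the finite sets of ordinals by letting $r <^* r'$ if the largest element of their symmetric difference lies in $r'$.
Increasing maps preserve this order. In the situation of the lemma, let $r(s,\beta)$ be the $<^*$-least $r$ with $M_\beta[s \cup r] = \beta$.

We need two more families of injections. For each $\gamma \in K$ with $\kappa^+ \le \gamma \le \lambda$, fix an injection $j_\gamma$ of the next
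member of $K$ into $\gamma$. Next, let $(C_s)$ be a $\square_\kappa$-sequence. Thus, for limit $s < \kappa^+$, the set $C_s$ is a club in $s$ of order type at most
$\kappa$, and $C_{\bar s} = C_s \cap \bar s$ whenever $\bar s < s$ is a limit point of $C_s$.
Fix injections $e_\eta : \eta \to \kappa$ for $\eta < \kappa^+$. For $\xi < s$, let $\eta$ be the least element of $C_s$ above $\xi$, and let $b_s(\xi) \in \kappa$
code the pair $(\otp(C_s \cap \eta), e_\eta(\xi))$. Then $b_s : s \to \kappa$ is injective, and it extends $b_{\bar s}$ for each limit point $\bar s$ of~$C_s$.

Now let $q$ be a germ on $\lambda$ with $s = s(q) > \kappa$. Note that $s \ne \kappa^+$. We define an injection $\iota_q$ by cases.
\begin{enumerate}
\item
  If $s < \kappa^+$, let $\iota_q = b_s$.
\item
  If $s > \kappa^+$ and $K \cap s$ has a largest element $\gamma$, let $\iota_q = j_\gamma$.
\item
  If $s > \kappa^+$ and $K \cap s$ is unbounded in $s$, let $\beta = \beta(q)$ be least such that some member of $q$ is $(s,\beta)$-small,
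  and let $\iota_q = \iota_{\beta, r(s,\beta)}$.
\end{enumerate}
Put $q' = \iota_q(q)$. In each case $s(q') < s(q)$; in the third case this follows from Lemma~\ref{lem.least} and \eqref{eq.codes}.
So, starting from any germ $q$ on $\lambda$, finitely many applications of this operation lead to a germ on $\kappa$. We denote it by $\phi(q)$.

Let $S \subseteq \kappa$ be stationary. A family $(q_\delta)_{\delta \in S}$ of germs on $\lambda$ is \emph{tight} if there is a partial function $h$ from $\kappa$ to $\lambda$
with $h[\delta] \in q_\delta$ for all $\delta \in S$.

\begin{LEM}\label{lem.coherence}
  For every tight family $(q_\delta)_{\delta \in S}$ there is an injection $g$ such that $\phi(q_\delta) = g(q_\delta)$ for stationarily many $\delta \in S$.
\end{LEM}
\begin{proof}
  By shrinking $S$ we may assume that the number of steps from $q_\delta$ to $\phi(q_\delta)$ is constant. The image of a tight family under an injection
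  is tight. By induction on the number of steps, it is therefore enough to assume that $s(q_\delta) > \kappa$ for all $\delta \in S$, and to find a $g$ with
  $q'_\delta = g(q_\delta)$ for stationarily many~$\delta$.

  Let $h$ witness tightness. Let $s$ be least such that $s(q_\delta) \le s$ for stationarily many $\delta$, and shrink $S$ so that this holds on all of $S$.
  Then $s$ is a limit ordinal above $\kappa$. Also $s \ne \kappa^+$, because $h[\kappa] \cap \kappa^+$ is bounded in $\kappa^+$.

  A \emph{model at $\delta$} is an elementary submodel $N$ of a sufficiently large $H(\theta)$ such that $|N| < \kappa$, $N \cap \kappa = \delta$, and $N$ contains
  as elements all the sets under discussion. There are such models at club many $\delta < \kappa$. Every club of $\kappa$ in $N$ contains $\delta$, so
  \begin{equation}\label{eq.stat}
    \text{if } T \in N \text{ and } \delta \in T \subseteq \kappa, \text{ then } T \text{ is stationary.}
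  \end{equation}
  Hence it suffices to find a $g$ and a single model $N$ at some $\delta \in S$ such that $g \in N$ and $q'_\delta = g(q_\delta)$.

  Given a model $N$ at $\delta \in S$, write $q = q_\delta$ and $\bar s = \sup(N \cap s)$. Since $h[\delta] \subseteq N$, we have $N \cap s \in q$, so $s(q) \le \bar s$.
  By \eqref{eq.stat} and the minimality of $s$, $s(q)$ exceeds every element of $N \cap s$. Thus $s(q) = \bar s$.

  If $s < \kappa^+$, then $\bar s$ is $s$ or a limit point of $C_s$, and $g = b_s$ works. If $s > \kappa^+$ and $K \cap s$ has a largest element $\gamma$,
  then $\gamma < \bar s \le s$, and $g = j_\gamma$ works.

  It remains to treat the case where $s > \kappa^+$ and $K \cap s$ is unbounded in $s$. Let $\calY$ be the family of subsets of $s$ that belong to $q_\delta$ for
  stationarily many $\delta \in S$. It contains $h[\kappa] \cap s$, which has size at most $\kappa$. So Lemma~\ref{lem.least} gives a least $\beta$, the set $r = r(s,\beta)$,
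  and an $\alpha \in K \cap s$ such that
  $$
    Y = s \cap M_\beta[\alpha \cup r] \in \calY.
  $$
  We show that $g = \iota_{\beta,r}$ works. Take a model $N$ at some $\delta \in S$ with $Y \in q_\delta$. Then $N \cap Y \in q$ and $\alpha < \bar s$.
  By elementarity $\bar s > \kappa^+$ and $K \cap \bar s$ is unbounded in $\bar s$, so $\iota_q$ is defined by the third case. Put
  $$
    \gamma = \sup(N \cap \beta), \qquad H = M_\gamma[\bar s \cup r].
  $$
  Since $\beta$ is a limit, $N \cap \beta \subseteq \gamma$. Let $\pi : \bar\beta \to H$ be the order isomorphism and let $\bar r = \pi^{-1}[r]$.
  Note that $\pi$ is the identity on $\bar s$.

  \medskip

  \emph{Claim 1: $\iota_{\bar\beta,\bar r}$ and $\iota_{\beta,r}$ agree on $N \cap Y$.}
  Let $\xi \in N \cap Y$. The code numbered $\iota_{\beta,r}(\xi)$ has its constants below $\alpha$. It belongs to $N$, and so do the values of its subterms.
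  Hence its value in $(\gamma,r)$ is $\xi$, and by (M1) so is its value in $(\bar\beta,\bar r)$. A code with a smaller number also has its constants below $\alpha$.
  If it had the value $\xi$ in $(\bar\beta,\bar r)$, it would have this value in $(\gamma,r)$ and therefore in $(\beta,r)$, which is impossible.

  \medskip

  \emph{Claim 2: $\beta(q) = \bar\beta$.}
  By Claim 1 and \eqref{eq.codes}, the set $N \cap Y$ is $(\bar s,\bar\beta)$-small, so $\beta(q) \le \bar\beta$. Suppose that some $Y' \in q$ satisfies
  $Y' \subseteq \bar s \cap M_{\beta'}[\alpha' \cup r']$, where $\alpha' < \bar s \le \beta' < \bar\beta$ and $r' \subseteq \beta'$ is finite. By (M1),
  $$
    Y' \subseteq M_{\pi(\beta')}[\alpha' \cup \pi[r']].
  $$
  The finite set $\pi[r'] \subseteq H$ is generated from $r$ and finitely many ordinals below $\bar s$, by computations that involve only finitely many ordinals below $\gamma$.
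  So for all sufficiently large $\alpha'' \in N \cap s$ and $\beta'' \in N \cap \beta$ we have
  $$
    Y' \subseteq Y'' = s \cap M_{\beta''}[\alpha'' \cup r].
  $$
  We may take $\beta'' \ge \pi(\beta') \ge \bar s$, and then $\beta'' \ge s$ because $N \cap s \subseteq \bar s$. Now $Y'' \in N$ and $Y'' \in q_\delta$,
  so $Y'' \in \calY$ by \eqref{eq.stat}. But $Y''$ is $(s,\beta'')$-small, contrary to the minimality of~$\beta$.

  \medskip

  \emph{Claim 3: $r(\bar s,\bar\beta) = \bar r$.}
  By (M1), $M_{\bar\beta}[\bar s \cup \bar r] = \bar\beta$. If some $r' <^* \bar r$ had the same property, then
  $r \subseteq M_\gamma[\bar s \cup \pi[r']]$, and hence $M_\beta[s \cup \pi[r']] = \beta$. Since $\pi[r'] <^* r$, this contradicts the choice of~$r$.

  \medskip

  By Claims 2 and 3, $\iota_q = \iota_{\bar\beta,\bar r}$. By Claim 1 this map agrees with $g$ on a member of $q$. Therefore $q' = g(q)$.
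\end{proof}

\begin{LEM}\label{lem.rho}
  Let $(p_\delta)_{\delta \in S}$ be an obstruction, where $S \subseteq \kappa$, and let $X$ be any set. There is a function $\rho$ from the germs on $X$ to $\kappa$
  such that for every injection $h$ of the base into $X$, the set $\{\delta \in S : \rho(h(p_\delta)) \ne \delta\}$ is nonstationary.
\end{LEM}
\begin{proof}
  We first define a function $\rho_0$ on the germs on $\kappa$ such that, for every partial injection $g$ from the base to $\kappa$,
  \begin{equation}\label{eq.rho0}
    \{\delta \in S : g(p_\delta) \text{ is defined and } \rho_0(g(p_\delta)) \ne \delta\} \text{ is nonstationary.}
  \end{equation}
  For type (II), let $\rho_0(q) = s(q)$. For club many $\delta$, the sets $g[\eta]$ and $g^{-1}[\eta]$ are bounded subsets of $\delta$ for all $\eta < \delta$.
  For such $\delta \in S$ we have $s(g(p_\delta)) = \delta$ whenever $g(p_\delta)$ is defined.

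  For type (I), use $2^\nu = \kappa$ to list the partial injections from $\nu$ to $\kappa$ as $(g_\xi)_{\xi<\kappa}$. Let $\rho_0(q)$ be the least $\delta \in S$ such that
  $q = g_\xi(p_\delta)$ for some $\xi < \delta$, or $0$ if there is none. If $g = g_\xi$, $\xi < \delta$ and $g(p_\delta)$ is defined, then $\rho_0(g(p_\delta)) \le \delta$.
  Suppose that the inequality is strict on a stationary set. By Fodor's lemma there are $\xi'$ and $\delta'$ with $g(p_\delta) = g_{\xi'}(p_{\delta'})$ for
  stationarily many $\delta$. This is impossible, since the $p_\delta$ are distinct.

  Now identify $X$ with a subset of some $\lambda \ge \kappa$ and put $\rho = \rho_0 \circ \phi$. Suppose that
  $T = \{\delta \in S : \rho(h(p_\delta)) \ne \delta\}$ is stationary. The family $(h(p_\delta))_{\delta \in T}$ is tight, so Lemma~\ref{lem.coherence} gives an injection $g$ with
  $\phi(h(p_\delta)) = (g \circ h)(p_\delta)$ for stationarily many $\delta \in T$. The restriction of $g \circ h$ to the preimage of $\kappa$ violates \eqref{eq.rho0}.
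\end{proof}

\begin{THM}\label{thm.finite}
  Assume $(\star)$. Let $A$ and $B$ be objects of a locally small category whose morphisms are mono.
  If $t(A)$ and $t(B)$ are finite, then $\hom(A,B)$ is finite.
\end{THM}
\begin{proof}
  Suppose not. By Lemma~\ref{lem.obstruction} there are $C$, $u$, an obstruction $(p_\delta)_{\delta \in S}$ and an injection $h$ of its base into $\hom(A,C)$
  such that $h(p_\delta) = \germ{w_\delta}u$ with $w_\delta \in \hom(B,C)$. Let $t = t(B)$ and take $D \longrightarrow (C)^B_{t+1,t}$.
  Split $S$ into stationary sets $S_0, \ldots, S_t$, and let $\rho$ be given by Lemma~\ref{lem.rho} for $X = \hom(A,D)$.
  Give $x \in \hom(B,D)$ the color $i$ if $\rho(\germ xu) \in S_i$, and the color $0$ if there is no such~$i$.

  Take any $v \in \hom(C,D)$. The map $\xi \mapsto v \cdot h(\xi)$ is an injection of the base into $X$, and it sends $p_\delta$ to $\germ{(v \cdot w_\delta)}u$.
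  So each $S_i$ contains a $\delta$ with $\rho(\germ{(v \cdot w_\delta)}u) = \delta$. Thus $v \cdot \hom(B,C)$ receives all $t+1$ colors, contrary to the choice of~$D$.
\end{proof}

\section{Ramsey property and extreme amenability}
\label{sec.RPEA}

The dynamical half of \eqref{eq.main} is essentially known; see \cite{BBDK} and \cite{meir-pap}.
Our setting is slightly different from theirs, so we include the proof, which follows \cite{KPT}.

\begin{PROP}\label{prop.finitary}
  Assume (C1), and let $F$ be universal, homogeneous and weakly locally finite for $\AAA$. Then $G = \Aut(F)$ is extremely amenable if and only if
  $\AAA$ has the finitary Ramsey property.
\end{PROP}
\begin{proof}
  We show that both conditions are equivalent to the following one:
  \begin{itemize}
  \item[(R)] for every $A \in \Ob(\AAA)$, every finite $\Psi \subseteq \hom(A,F)$ and every $\chi : \hom(A,F) \to k$ with $k$ finite, there is a $g \in G$ such that
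  $\chi$ is constant on $g \cdot \Psi$.
  \end{itemize}

  Assume the finitary Ramsey property. Write $\Psi = r \cdot \Phi$ with $r : B \to F$, $B \in \Ob(\AAA)$ and $\Phi \subseteq \hom(A,B)$ finite. Take a witness $C$ for $\Phi$ and $k$, and
  a morphism $r' : C \to F$. Then $\chi$ is constant on $r' \cdot w \cdot \Phi$ for some $w : B \to C$. By homogeneity $r' \cdot w = g \cdot r$ for some $g \in G$, which gives (R).

  Assume (R), and let $\Phi \subseteq \hom(A,B)$ be finite. As $F$ is universal, the open sets $\{\chi : \chi \text{ is constant on } w \cdot \Phi\}$, $w \in \hom(B,F)$,
  cover the compact space $k^{\hom(A,F)}$. Finitely many $w$ suffice, and they all factor through some $r : C \to F$ with $C \in \Ob(\AAA)$.
  Since $r$ is mono, every coloring of $\hom(A,C)$ is induced by a coloring of $\hom(A,F)$. So $C$ is a witness for $\Phi$ and~$k$.

  Assume that $G$ is extremely amenable. It acts continuously on $k^{\hom(A,F)}$ by $(g\chi)(e) = \chi(g^{-1} \cdot e)$. The orbit closure of $\chi$ contains a fixed point,
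  which is a constant coloring by homogeneity. Some translate of $\chi$ agrees with it on $\Psi$, which gives (R).

  Finally, assume (R) and let $G$ act continuously on a nonempty compact Hausdorff space $X$. By compactness it suffices to find, for each finite $H \subseteq G$ containing the identity
  and each closed entourage $W$, a point $x$ with $(x,hx) \in W$ for all $h \in H$. Take a symmetric entourage $W_0$ with $W_0 \circ W_0 \circ W_0 \subseteq W$.
  Take $e : A \to F$, $A \in \Ob(\AAA)$, such that $(y,vy) \in W_0$ for all $y \in X$ and all $v \in G$ fixing $e$.
  Partition $X$ into finitely many $W_0$-small cells and fix $x_0 \in X$.
  For each $e' \in \hom(A,F)$ choose $g_{e'} \in G$ with $g_{e'} \cdot e = e'$, and color $e'$ by the cell of $g_{e'}^{-1} x_0$.
  By (R), for some $g \in G$ the morphisms $g \cdot h^{-1} \cdot e$, $h \in H$, have the same color. Put $x = g^{-1} x_0$.
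  For $e' = g \cdot h^{-1} \cdot e$, the element $v = h \cdot g^{-1} \cdot g_{e'}$ fixes $e$, and $hx = v g_{e'}^{-1} x_0$.
  So all the points $hx$, $h \in H$, are $W_0$-close to the same cell, and $x$ is as required.
\end{proof}

We can now prove the first main result of the paper.

\begin{THM}\label{thm.main}
  Let $\CC$ be a locally small category whose morphisms are mono, let $\AAA$ be a full subcategory of $\CC$, and let $F \in \Ob(\CC)$ be universal, homogeneous and
  weakly locally finite for $\AAA$. Assume at least one of the following:

  $(a)$ (C5) holds and $F$ is locally finite for $\AAA$;

  $(b)$ for some $n < \omega$, all hom-sets of $\AAA$ have size at most $\aleph_n$;

  $(c)$ $(\star)$ holds, as it does if $V = L$.

  \noindent
  Then $\AAA$ has the Ramsey property if and only if $\Aut(F)$ is extremely amenable and all hom-sets of $\AAA$ are finite.
\end{THM}
\begin{proof}
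  If $\AAA$ has the Ramsey property, its hom-sets are finite by Theorem~\ref{thm.zfc} or Theorem~\ref{thm.finite}.
  When the hom-sets are finite, the Ramsey property is the same as the finitary one, and Proposition~\ref{prop.finitary} applies.
\end{proof}

Case $(a)$ contains \cite[Theorem 4.5]{masul-kpt}, with (C3) moved from the hypotheses into the equivalence, and with (C2), (C4) and finite separation omitted.
In the same way, for universal $F$, Theorem~\ref{thm.zfc} shows that (C3) need not be assumed in the passage from finite Ramsey degrees to a Ramsey expansion
in \cite[Theorem 6.5]{masul-kpt}.

Extreme amenability alone does not imply (C3). Consider the category of parameter words over a countably infinite alphabet.
It is countable and directed, its morphisms are mono, and it has infinite hom-sets. A finite set of words uses finitely many letters, so the
Graham-Rothschild theorem \cite{GR} gives the finitary Ramsey property, and with it amalgamation. By \cite{BBDK}, the automorphism group of its Fra\"\i ss\'e limit is extremely amenable.

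Applying Theorem~\ref{thm.main} to $\CC^\op$ gives the dual statement.

\begin{COR}\label{cor.dual}
  Let $\CC$ be a locally small category whose morphisms are epi, let $\AAA$ be a full subcategory of $\CC$, and let $F$ be projectively universal, projectively homogeneous and
  projectively weakly locally finite for $\AAA$. Assume $(b)$, $(c)$ or the dual of $(a)$ from Theorem~\ref{thm.main}.
  Then $\AAA$ has the dual Ramsey property if and only if $\Aut(F)$, with the dual topology, is extremely amenable and all hom-sets of $\AAA$ are finite.
\end{COR}

\section{A Ramsey category with an infinite hom-set}
\label{sec.example}

In this section we show that Theorem~\ref{thm.main} can fail when none of $(a)$, $(b)$, $(c)$ is assumed.

\bigskip

\noindent
\textbf{Standing assumption.} Let $\mu$ be a strongly compact cardinal, let $\lambda = \beth_{\mu^+}$, and let $\calS$ be the family of subsets of $\lambda$ of size less than~$\mu$.

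\bigskip

Thus $\mu$ is inaccessible, and $\calS$ carries a $\mu$-complete ultrafilter which is fine, that is, contains $\{z \in \calS : \xi \in z\}$ for each $\xi < \lambda$.
The cardinal $\lambda$ is a strong limit of cofinality $\mu^+$, so a product of at most $\mu$ cardinals below $\lambda$ is below~$\lambda$.

For well-ordered sets $x$ and $y$ of the same order type, let $\pi_{x,y} : x \to y$ be the order isomorphism.
Consider an equivalence relation $\approx$ on a family of well-ordered sets which is closed under subsets.
We call it \emph{coherent} if $x \approx y$ implies that $\otp(x) = \otp(y)$ and $a \approx \pi_{x,y}[a]$ for all $a \subseteq x$.
The \emph{pattern} of $x$ is the ordinal $\otp(x)$ together with the equivalence relation on its subsets obtained by transferring $\approx$ from $\calP(x)$.
Equivalent sets have the same pattern, and there are only $\mu$ possible patterns of sets of size less than $\mu$.
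A function $d$ is \emph{invariant on $x$} if $d(a) = d(a')$ whenever $a, a' \subseteq x$ and $a \approx a'$.

We define coherent equivalence relations $\approx_\zeta$ on $\calS$, for $\zeta < \mu^+$. Each has fewer than $\lambda$ classes and refines the earlier ones.
Let $\approx_0$ be equality of order types, and take intersections at limit stages. Given $\approx_\zeta$, call one of its classes $Z$ \emph{good} if every
$d : \calS \to \mu$ is invariant, with respect to $\approx_\zeta$, on some member of $Z$. For each class $Z$ that is not good, choose a function $d_Z$ witnessing this.
Put $x \approx_{\zeta+1} y$ if
$$
  x \approx_\zeta y \quad\text{and}\quad d_Z(a) = d_Z(\pi_{x,y}[a]) \text{ for all such } Z \text{ and all } a \subseteq x.
$$
This relation is coherent. If $\approx_\zeta$ has $\theta$ classes, then $\approx_{\zeta+1}$ has at most $\mu^{\theta \cdot \mu} < \lambda$ classes.

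We speak of the $\zeta$-class and the $\zeta$-pattern of a set. If the $\zeta$-class $Z$ of $x$ is not good, then $d_Z$ separates two $\approx_\zeta$-equivalent subsets of $x$. Hence
\begin{equation}\label{eq.good}
  \begin{array}{c}
  \text{if the $\zeta$-pattern of $x$ equals its $(\zeta+1)$-pattern,}\\
  \text{then the $\zeta$-class of $x$ is good.}
  \end{array}
\end{equation}
Call a pattern \emph{persistent} if, for all sufficiently large $\zeta < \mu^+$, it is the $\zeta$-pattern of the members of some good $\zeta$-class.

\begin{LEM}\label{lem.persistent}
  Suppose that a set $z_\zeta \in \calS$ is given for all sufficiently large $\zeta < \mu^+$. Then for some $\zeta$ the $\zeta$-pattern of $z_\zeta$ is persistent.
\end{LEM}
\begin{proof}
  Let $\zeta$ have cofinality $\mu$. There are fewer than $\mu$ pairs of subsets of $z_\zeta$, and each pair separated by $\approx_\zeta$ is separated at an earlier stage.
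  So there is a $\xi(\zeta) < \zeta$ such that the $\xi$-pattern of $z_\zeta$ is constant for $\xi(\zeta) \le \xi \le \zeta$.
  By Fodor's lemma, and since there are only $\mu$ patterns, there is a stationary set of such $\zeta$ on which $\xi(\zeta)$ has a constant value $\xi_0$ and this pattern has a constant value $Q$.
  Given $\xi \ge \xi_0$, choose $\zeta > \xi$ in this set. Both the $\xi$-pattern and the $(\xi+1)$-pattern of $z_\zeta$ are $Q$.
  By \eqref{eq.good} the $\xi$-class of $z_\zeta$ is good. So $Q$ is persistent.
\end{proof}

A \emph{stage} is a well-ordered set $X$, with a coherent equivalence relation $\approx$ on $\calP(X)$, such that the pattern of $X$ is persistent and $X$ has infinitely many pairwise
equivalent singletons. Stages exist. Indeed, $\approx_\zeta$ has fewer than $\lambda$ classes, so there is an infinite $z_\zeta \in \calS$ all of whose singletons are $\approx_\zeta$-equivalent,
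and Lemma~\ref{lem.persistent} applies.

\begin{LEM}\label{lem.step}
  Every stage $X$ is contained in a stage $X'$, which induces on $X$ its order and its equivalence relation, such that $|X'| > |X|$ and:

  $(a)$ every $d : \calP(X') \to \omega$ is invariant on some $y \subseteq X'$ with $y \approx X$;

  $(b)$ if $a, a' \subseteq X$ and $a \approx a'$, then $\pi_{a,a'}$ extends to $\pi_{X,y}$ for some $y \subseteq X'$ with $y \approx X$.
\end{LEM}
\begin{proof}
  Let $\theta = 2^{2^{|X|}} < \mu$. For each sufficiently large $\zeta$, choose a good $\zeta$-class $Z_\zeta$ whose members have the pattern of $X$.
  We claim that there is a $z_\zeta \in \calS$ such that every $d : \calP(z_\zeta) \to \theta$ is invariant, with respect to $\approx_\zeta$, on some member of $Z_\zeta$ contained in~$z_\zeta$.

  Otherwise, choose a counterexample $d_z : \calP(z) \to \theta$ for each $z \in \calS$. Fix a fine $\mu$-complete ultrafilter on $\calS$, and let $d(a)$ be the value that $d_z(a)$ takes for almost all $z$.
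  If $x \in Z_\zeta$, then $|\calP(x)| < \mu$, so almost all $z$ contain $x$ and satisfy $d_z = d$ on $\calP(x)$. Hence $d$ is invariant on no member of $Z_\zeta$.
  This contradicts goodness and proves the claim.

  By Lemma~\ref{lem.persistent}, fix $\zeta$ such that the $\zeta$-pattern of $z_\zeta$ is persistent. Let $X' = z_\zeta$, with the relation $\approx_\zeta$, and let $Z = Z_\zeta \cap \calP(X')$.
  A function that is injective on singletons is invariant on no member of $Z$, so $|X'| > \theta$.

  We now choose where to place $X$ inside $X'$, using Ne\v set\v ril's derivation of amalgamation from the Ramsey property \cite{nesetril}. For $a \subseteq X'$ put
  $$
    d(a) = \{\pi_{y,X}[a] : a \subseteq y \in Z\} \subseteq \calP(X).
  $$
  This function takes at most $\theta$ values, so it is invariant on some $x \in Z$. Since $x$ and $X$ have the same pattern, we may identify $X$ with $x$.
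  Then $X'$ is a stage, and $(a)$ holds by the claim. If $a \approx a'$ are subsets of $X$, then $a \in d(a) = d(a')$.
  So some $y \in Z$ satisfies $a' \subseteq y$ and $\pi_{y,X}[a'] = a$, which is~$(b)$.
\end{proof}

This leads to the second main result of the paper.

\begin{THM}\label{thm.example}
  Assume that there is a strongly compact cardinal. There are a category $\CC$ and a full subcategory $\AAA$ satisfying (C1), (C2) and (C4), and an object $F$ which is universal,
  homogeneous and weakly locally finite for $\AAA$ and has finitely separated automorphisms, such that:
  \begin{itemize}
  \item $\AAA$ has the Ramsey property and $\Aut(F)$ is extremely amenable;
  \item $\AAA$ has an infinite hom-set.
  \end{itemize}
  In addition we can arrange either that $F$ is locally finite or that (C5) holds.
  In the first case, $\AAA$ can be taken to be equivalent to the age of an ultrahomogeneous first-order structure, with embeddings as morphisms.
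\end{THM}
\begin{proof}
  Iterating Lemma~\ref{lem.step}, build stages $X_0 \subseteq X_1 \subseteq \cdots$, and let $F$ be their union, a linearly ordered set.
  Call a subset of $F$ \emph{bounded} if it is contained in some $X_n$. Bounded sets are well-ordered, and they carry a coherent equivalence relation $\approx$.
  The objects of $\AAA$ are the bounded sets, and $\CC$ has the additional object $F$. A morphism is a strictly increasing map $f$ such that $f[a]$ is bounded and $f[a] \approx a$
  for every bounded subset $a$ of its domain. By coherence, the morphisms from a bounded set $A$ to an object $Y$ are exactly the maps $\pi_{A,a}$, where $a \subseteq Y$ is bounded and $a \approx A$.

  Conditions (C1), (C2) and (C4), universality and finite separation are immediate. For a suitable singleton $A \subseteq X_0$, the set $\hom(A,X_0)$ is infinite.

  To see that $F$ is locally finite, take $e : A \to F$ and $f : B \to F$ with $A, B$ bounded, and let $r$ be the inclusion of $D = e[A] \cup f[B]$ into $F$. Both $e$ and $f$ factor through $r$.
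  If $e = r' \cdot e'$ and $f = r' \cdot f'$, then $r'$ maps the bounded set $D' = e'[A] \cup f'[B]$ onto $D$. So $D \approx D'$ and $r = r' \cdot \pi_{D,D'}$.

  For homogeneity we have to extend $\pi_{a,a'}$ to an automorphism of $F$, whenever $a \approx a'$. By Lemma~\ref{lem.step}~$(b)$, a map of this form extends to another one whose domain is any
  sufficiently large $X_n$. The same applies to its inverse. Alternate these two steps $\omega$ times. The union is a bijection of $F$, and every bounded set is eventually inside both the domain and the range.
  Hence the union is an automorphism.

  For the Ramsey property, let $A$ be bounded, let $B \subseteq X_n$, and let $\chi : \hom(A,X_{n+1}) \to k$. Put $d(a) = \chi(\pi_{A,a})$ if $a \approx A$, and $d(a) = 0$ otherwise.
  By Lemma~\ref{lem.step}~$(a)$, $d$ is invariant on some $y \subseteq X_{n+1}$ with $y \approx X_n$. Let $w$ be the restriction of $\pi_{X_n,y}$ to $B$.
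  The members of $w \cdot \hom(A,B)$ have the form $\pi_{A,a}$ with $A \approx a \subseteq y$, so they all have the same color.
  Extreme amenability follows from Proposition~\ref{prop.finitary}.

  To obtain (C5) instead of local finiteness, keep only the objects $F$, $X_0, X_1, \ldots$ and the singleton $A$ chosen above. Then (C5) holds because $|X_n| < |X_{n+1}|$.
  The object $F$ is still weakly locally finite, and the other arguments are unchanged.

  Finally, consider the first-order structure whose elements are all the bounded sets. Give it a unary predicate for each $\approx$-class and the binary operation of union.
  For each $T \subseteq \alpha < \mu$, add a unary operation that sends a set $x$ of order type $\alpha$ to $\pi_{\alpha,x}[T]$ and fixes all other sets.
  The finitely generated substructures are the sets $\calP(x)$ with $x$ bounded. The embeddings $\calP(x) \to \calP(y)$ are exactly the maps induced by the morphisms $x \to y$.
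  So the age is equivalent to the category of all bounded sets, and the structure is ultrahomogeneous because $F$ is homogeneous.
\end{proof}

In particular, neither of the two requirements in case $(a)$ of Theorem~\ref{thm.main} can be omitted. Passing to opposite categories gives the same conclusion for Corollary~\ref{cor.dual}.
Combining Theorems~\ref{thm.main} and~\ref{thm.example}, we arrive at the following.

\begin{COR}
  Consider the statement that \eqref{eq.main} holds whenever (C1) holds and $F$ is universal, homogeneous and weakly locally finite for $\AAA$.
  If ZFC with a strongly compact cardinal is consistent, then this statement and its dual are independent of ZFC.
  If GCH holds and the statement fails, then some cardinal is Mahlo in~$L$.
\end{COR}

We have not determined the exact consistency strength of a counterexample. In particular, we do not know whether, in the absence of GCH, one can be obtained without large cardinals.

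\end{document}
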